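\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathbf{t}}
\newcommand{\Fa}{\mathbf{f}}
\newcommand{\Un}{\mathbf{u}}
\newcommand{\HH}[1]{\mathcal{H}_{#1}}
\newcommand{\D}{\mathcal{D}_T}
\newcommand{\SD}{\mathcal{SD}_T}
\newcommand{\lfp}{\mathcal{D}_T{\uparrow}}
\newcommand{\All}{\mathcal{A}}
\newcommand{\LK}{\mathcal{L}_K}
\newcommand{\lek}{\leq_{kn}}
\newcommand{\lep}{\leq_p}
\newcommand{\Bel}{\mathit{Bel}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Thy}{\mathit{Th}}
\newcommand{\wk}{\mathit{wk}}
\newcommand{\str}{\mathit{str}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{One fixpoint equation for 3-valued autoepistemic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
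\maketitle

\begin{abstract}
This paper gives a short proof of the main result of Denecker, Marek and
Truszczy\'nski on the 3-valued semantics of autoepistemic logic. Their
derivation operator has a least fixpoint, its complete fixpoints describe
the stable expansions, and the least fixpoint approximates all expansions
and is computable in polynomial time with an NP oracle. We merge the
recursion on nested modalities and the fixpoint condition into one equation
for the truth values of a set of modal atoms. Three choices of this set
give the theorem on expansions, the complexity bound, and the correspondence
with the well-founded and Fitting semantics of logic programs.
\end{abstract}

\section{Introduction}

We give a short proof of the main result of Denecker, Marek and
Truszczy\'nski \cite{dmt98} on autoepistemic logic \cite{mo84,mo85}. The
proof allows arbitrary nesting of the modal operator. Apart from the
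complexity bound, it also allows infinite theories, and it makes no
consistency assumption.

Skeptical reasoning with stable expansions is $\Pi^P_2$-complete
\cite{got92}. To approximate it, \cite{dmt98} associates with a modal theory
$T$ an operator $\D$ on pairs of sets of interpretations. The main result has
three parts. First, $\D$ has a least fixpoint and its complete fixpoints
correspond to the stable expansions of $T$, so that the least fixpoint
approximates all of them. Second, evaluating a formula in the least fixpoint
is a problem in $\Delta^P_2$. Third, for two encodings of logic programs the
least fixpoint gives the well-founded and the Fitting semantics. These are
Theorems \ref{sem}, \ref{cplx} and \ref{lp} below. We do not treat the
separate result of \cite{dmt98} on stratified theories.

The argument outlined in \cite{dmt98} has two levels. Each application of
$\D$ contains a complete recursion on the nesting of the modal operator. The
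first part is obtained by showing that this recursion is monotone and by
invoking the possible-world characterization of expansions \cite{mo84,le90}.
For the second part, both levels are rebuilt in a language with a third truth
constant. This takes two polarity translations, a second truth function, a
second operator, three theorems relating the new objects to the old ones, and
a comparison of the two iterations. The third part is announced without
proof. The later treatment \cite{dmt00} obtains the least fixpoint from the
Knaster--Tarski theorem on a larger lattice, but refers back to \cite{dmt98}
for the complexity bound.

Our argument has one level. We keep a table of truth values for modal atoms,
nested ones included, and update all entries at once by an operator $\Phi$.
The values of inner modal atoms are simply read from the old table. As a
result, $\Phi$ does not simulate $\D$. But at a fixpoint the old and the new
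table agree, so the table satisfies the recursion that was skipped. Hence the
two operators have corresponding fixpoints (Proposition \ref{key}).

The three parts then follow by choosing which modal atoms to list. With all
of them, the equation $\Phi(v)=v$ for 2-valued $v$ is Moore's definition of an
expansion. With those of the input, the table is small and can be computed
directly. With the atoms $Kp$, the operator $\Phi$ is a standard operator of
logic programming. None of the three proofs uses the monotonicity of $\D$ or
the auxiliary language and its theorems. The possible-world characterization
of expansions is obtained on the way and is not assumed. For completeness, we
afterwards derive the simulation theorem of \cite{dmt98} as well
(Theorem \ref{sim}).

The ingredients have a long history. Describing an expansion by the values of
the modal subformulas of $T$ is due to Shvarts \cite{sh90} and Niemel\"a
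\cite{nie91}; on these subformulas, the 2-valued fixpoints of $\Phi$ are
Niemel\"a's \emph{full sets}. Iterating partial truth assignments goes back to
Kripke \cite{kr75} and Fitting \cite{fi85}. Solving nested fixpoint equations
simultaneously is a familiar device, associated with Beki\'c \cite{be84}.
Other 3-valued autoepistemic logics were developed by Przymusinski
\cite{pr91} and Bonatti \cite{bo94}, and partial assignments to modal atoms
are used for hybrid MKNF knowledge bases \cite{ly21}. A monotone operator
whose complete fixpoints are the expansions, and whose least fixpoint gives
the well-founded semantics, is announced already in \cite{nil90}. We therefore
claim no priority for $\Phi$ itself. Our contribution is its use, through
Proposition \ref{key}, to prove the results on $\D$. The comparison above is
with \cite{dmt98,dmt00}; the full texts of \cite{nil90} and of the extended
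version of \cite{dmt98} were not available to us.

\section{Expansions and belief pairs --- preliminaries}

Let $\LK$ be the language built from a set $\Sigma$ of atoms by
$\neg,\wedge,\vee,\supset$ and the modal operator $K$. A formula $KF$ is a
\emph{modal atom}. Let $\All$ be the set of all interpretations
$I\colon\Sigma\to\{\Tr,\Fa\}$. Throughout, $T\subseteq\LK$ is an arbitrary
theory.

A set $E\subseteq\LK$ is a \emph{stable expansion} of $T$ \cite{mo85} if
\begin{equation}\label{moore}
E=\bigl\{F: T\cup\{KG:G\in E\}\cup\{\neg KG:G\notin E\}\models F\bigr\},
\end{equation}
where $\models$ is classical consequence with modal atoms treated as
propositional variables.

For $W\subseteq\All$ and $I\in\All$, the relation $(W,I)\models F$ treats
atoms and connectives classically, and $(W,I)\models KF$ means that
$(W,J)\models F$ for all $J\in W$. We put
$\Thy(W)=\{F:(W,J)\models F\text{ for all }J\in W\}$. The set $W$ is an
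\emph{autoepistemic model} of $T$ if $W=\{I:(W,I)\models T\}$.

We use Kleene's strong 3-valued connectives. In the \emph{truth ordering}
$\Fa<\Un<\Tr$, conjunction is the minimum and disjunction is the maximum.
Negation exchanges $\Tr$ and $\Fa$ and fixes $\Un$, and $F\supset G$ is read as
$\neg F\vee G$. The value of a theory is the minimum of the values of its
members ($\Tr$ if it is empty). In the \emph{information ordering} $\lek$, the
value $\Un$ lies below the incomparable values $\Tr$ and $\Fa$. All the
operations just listed are $\lek$-monotone, and they are classical on
$\{\Tr,\Fa\}$.

\begin{definition}[\cite{dmt98}]\label{dmt}
A \emph{belief pair} is a pair $B=(P,S)$ with $S\subseteq P\subseteq\All$. It is
\emph{complete} if $P=S$. We write $(P,S)\lep(P',S')$ if $P\supseteq P'$ and
$S\subseteq S'$. The truth function $\HH{B,I}$ agrees with $I$ on atoms, follows
Kleene's rules on connectives, and gives $KF$ the value
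\[
\HH{B}(KF)=\begin{cases}
\Tr&\text{if $\HH{B,J}(F)=\Tr$ for all $J\in P$,}\\
\Fa&\text{if $\HH{B,J}(F)=\Fa$ for some $J\in S$,}\\
\Un&\text{otherwise,}
\end{cases}
\]
which is independent of $I$. The \emph{derivation operator} is
\[
\D(B)=\bigl(\{I:\HH{B,I}(T)\neq\Fa\},\ \{I:\HH{B,I}(T)=\Tr\}\bigr).
\]
\end{definition}

If $B=(W,W)$ and $F$ has a classical value at every $J$, then one of the first
two cases applies. So for a complete pair the value $\Un$ never arises, and the
recursion for $\HH{B,I}(F)$ is the recursion for $(W,I)\models F$.

\section{A fixpoint equation for modal atoms}

We now treat the values of modal atoms as unknowns.

\begin{definition}
A \emph{base} is a set $C$ of modal atoms that contains every modal atom
occurring, at any depth, in a formula of $T\cup C$. A \emph{table} over $C$ is
a map $v\colon C\to\{\Tr,\Fa,\Un\}$. It is \emph{total} if it does not take the
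value $\Un$. Tables are ordered pointwise by $\lek$. The least table, with all
values $\Un$, is denoted by $v_0$.
\end{definition}

Fix a base $C$. If the modal atoms of $F$ lie in $C$, let $[F]_{I,v}$ be the
value of $F$ as a propositional formula, with atoms evaluated by $I$ and
outermost modal atoms by $v$. Since the connectives are monotone,
\begin{equation}\label{kleene}
v\lek w\quad\text{implies}\quad [F]_{I,v}\lek[F]_{I,w}
\ \text{ and }\ [T]_{I,v}\lek[T]_{I,w}.
\end{equation}

\begin{definition}
For a table $v$ and a belief pair $B=(P,S)$, define a belief pair $M(v)$ and
tables $N(B,v)$ and $\Phi(v)$ by
\begin{align*}
M(v)&=\bigl(\{I:[T]_{I,v}\neq\Fa\},\ \{I:[T]_{I,v}=\Tr\}\bigr),\\
N(B,v)(KF)&=\begin{cases}
\Tr&\text{if $[F]_{J,v}=\Tr$ for all $J\in P$,}\\
\Fa&\text{if $[F]_{J,v}=\Fa$ for some $J\in S$,}\\
\Un&\text{otherwise,}
\end{cases}\\
\Phi(v)&=N(M(v),v).
\end{align*}
\end{definition}

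The first two cases exclude each other because $S\subseteq P$. Note that the
definition involves no recursion on modal depth.

\begin{example}
Let $T=\{\neg KKp\supset q\}$, $C=\{Kp,KKp\}$ and $Q=\{I:I(q)=\Tr\}$. Listing the
value of $Kp$ first, the iterates of $\Phi$ are $v_0=(\Un,\Un)$,
$v_1=(\Fa,\Un)$ and the fixpoint $v_2=(\Fa,\Fa)$. Here
$M(v_0)=M(v_1)=(\All,Q)$, whereas $\D(\All,Q)=(Q,Q)$. So a step of $\Phi$ need
not match a step of $\D$. Still, $M(v_2)=(Q,Q)$ is the least fixpoint of $\D$.
\end{example}

The existence of a least fixpoint of $\Phi$ is routine.

\begin{proposition}\label{mono}
The maps $M$, $N$ and $\Phi$ are monotone, and $\Phi$ has a least fixpoint
$v^*$. If $C$ is finite, then $v^*=\Phi^{|C|}(v_0)$.
\end{proposition}

\begin{proof}
By \eqref{kleene}, $M$ is monotone. Also by \eqref{kleene}, the conditions for
$\Tr$ and for $\Fa$ in the definition of $N$ persist when $P$ shrinks and $S$
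and $v$ grow. So $N$ and $\Phi$ are monotone.

Let $Z$ be the set of tables $v$ that lie below $\Phi(v)$ and below every
fixpoint of $\Phi$. It contains $v_0$ and, by monotonicity, is closed under
$\Phi$ and under pointwise suprema of chains. Iterating $\Phi$ from $v_0$, with
suprema at limit stages, thus gives a nondecreasing sequence in $Z$. Each
strict step gives a classical value to a new member of $C$. So the sequence
reaches a fixpoint, within $|C|$ steps if $C$ is finite. This fixpoint is the
least one, since it lies in $Z$.
\end{proof}

For a belief pair $B$, let $h_B$ be the table $KF\mapsto\HH{B}(KF)$ over $C$.
The following proposition is the main step of the proof.

\begin{proposition}\label{key}
For every base $C$, the maps $v\mapsto M(v)$ and $B\mapsto h_B$ are mutually
inverse bijections between the fixpoints of $\Phi$ and the fixpoints of $\D$.
Total fixpoints correspond to complete ones, and $M(v^*)$ is the least fixpoint
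of $\D$.
\end{proposition}

\begin{proof}
Both $\HH{B,I}$ and $[\,\cdot\,]_{I,h_B}$ apply Kleene's rules to the same values
of atoms and modal atoms. So they agree, and Definition \ref{dmt} says that
$\D(B)=M(h_B)$ and $h_B=N(B,h_B)$. For fixed $B$, the equation $v=N(B,v)$
expresses each value $v(KF)$ through the values of $v$ on shorter members of
$C$. It therefore has only one solution:
\begin{equation}\label{unique}
v=N(B,v)\quad\text{if and only if}\quad v=h_B.
\end{equation}
Now consider the system
\[
B=M(v),\qquad v=N(B,v).
\]
The first equation determines $B$ from $v$, and eliminating $B$ leaves
$v=\Phi(v)$. By \eqref{unique}, the second determines $v$ from $B$, and
eliminating $v$ leaves $B=M(h_B)=\D(B)$. This gives the bijections.

If $v$ is total, then $[T]_{I,v}$ is never $\Un$, so $M(v)$ is complete. If $B$ is
complete, then $h_B$ is total, by the remark after Definition \ref{dmt}.
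Finally, for every fixpoint $B$ of $\D$ we have $v^*\lek h_B$, and hence
$M(v^*)\lep M(h_B)=B$.
\end{proof}

We denote the least fixpoint of $\D$ by $\lfp$. Thus, whichever base is used,
\begin{equation}\label{least}
\lfp=M(v^*)\qquad\text{and}\qquad \HH{\lfp}(KF)=v^*(KF)\ \text{ for all }KF\in C.
\end{equation}
The largest base gives the first part of the main result
\cite[Theorem 2 and Corollary 1]{dmt98}.

\begin{theorem}\label{sem}
For every modal theory $T$, the least fixpoint $\lfp$ exists, and the following
hold.
\begin{enumerate}
\item[(1)] A set $W$ is an autoepistemic model of $T$ if and only if $(W,W)$ is
a fixpoint of $\D$. If $\lfp=(W,W)$, then $W$ is the only autoepistemic model.
\item[(2)] The map $(W,W)\mapsto\Thy(W)$ is a bijection from the complete
fixpoints of $\D$ onto the stable expansions of $T$. The expansion $\Thy(W)$ is
consistent if and only if $W\neq\emptyset$.
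\item[(3)] If $\HH{\lfp}(KF)=\Tr$, then every expansion contains $F$. If
$\HH{\lfp}(KF)=\Fa$, then none does.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be the set of all modal atoms. Existence is part of Proposition
\ref{key}.

(1) As in \cite{dmt98}, this comes from the remark after Definition \ref{dmt}:
both components of $\D(W,W)$ equal $\{I:(W,I)\models T\}$. A complete pair is
$\lep$-maximal, so a complete least fixpoint is the only fixpoint.

(2) The total tables are the tables $\chi_E$ with $E\subseteq\LK$, where
$\chi_E(KF)$ is $\Tr$ for $F\in E$ and $\Fa$ otherwise. A classical valuation
satisfies the two sets added to $T$ in \eqref{moore} exactly when it agrees
with $\chi_E$ on modal atoms. So $\Phi(\chi_E)=\chi_{E'}$, where $E'$ is the
right-hand side of \eqref{moore}. Hence $E$ is an expansion if and only if
$\chi_E$ is a fixpoint of $\Phi$. Since $h_{(W,W)}=\chi_{\Thy(W)}$, Proposition
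\ref{key} gives the bijection. Finally, $\Thy(\emptyset)=\LK$, while any $I\in W$,
together with $h_{(W,W)}$, satisfies $\Thy(W)$.

(3) For every expansion $E$ the table $\chi_E$ is a fixpoint, so
$v^*\lek\chi_E$. Apply \eqref{least}.
\end{proof}

We have stated (3) in terms of $KF$, as in \cite[Theorem 2.2]{dmt00}. It also
covers formulas $F$ that themselves have the same classical value in $\lfp$ at
every $I$. If that value is $\Tr$, then $KF$ is true, so $F$ lies in every
expansion. If it is $\Fa$, then $K\neg F$ is true, so $F$ lies in no consistent
expansion.

\section{An effective computation of $\lfp$}

A finite base gives the second part of the main result.

\begin{theorem}\label{cplx}
Let $T$ be finite, let $F$ be a formula, and let $m$ be the number of modal
atoms occurring in $T\cup\{KF\}$. The value $\HH{\lfp}(KF)$, and a table $v^*$
with $m$ entries such that $\lfp=M(v^*)$, can be computed in polynomial time with
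at most $2m^2$ queries to an NP oracle. In particular, deciding whether $KF$ has
a given value in $\lfp$ is in $\Delta^P_2$.
\end{theorem}

\begin{proof}
Let $C$ consist of these $m$ modal atoms. By \eqref{least} and Proposition
\ref{mono}, it suffices to apply $\Phi$ to $v_0$ a total of $m$ times. Each of
the $m$ entries $\Phi(v)(KG)$ is determined by two questions:
\begin{itemize}
\item Is there $J$ with $[T]_{J,v}\neq\Fa$ and $[G]_{J,v}\neq\Tr$? If not, the
entry is $\Tr$.
\item Is there $J$ with $[T]_{J,v}=\Tr$ and $[G]_{J,v}=\Fa$? If so, the entry is
$\Fa$.
\end{itemize}
In the remaining case the entry is $\Un$. Both questions are in NP: guess $J$ on
the atoms of the input and evaluate.
\end{proof}

Write $F_v$ for the result of replacing the outermost modal atoms of $F$ by
their values under $v$, and similarly $T_v$. The representation of $\lfp$ used
in \cite{dmt98} is $T_{v^*}$, which can be read off from our table.

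The rest of this section is not needed for Theorems \ref{sem}, \ref{cplx}
and \ref{lp}. It shows that \eqref{unique} also yields the simulation theorem
through which \cite{dmt98} reaches the complexity bound.

We first recall the notions involved. A \emph{3-FOL formula} is a formula
without $K$ that may contain the constants $\Tr,\Fa,\Un$. For such a formula $G$,
we obtain $G^{\wk}$ by replacing positive occurrences of $\Un$ by $\Tr$ and
negative ones by $\Fa$, and $G^{\str}$ by the opposite replacement. For a set $Y$
of 3-FOL formulas, let $\Bel(Y)=(\Mod(Y^{\wk}),\Mod(Y^{\str}))$, where $\Mod$
denotes the set of classical models. Let $C$ be the set of all modal atoms. The
table $\HH{Y}$ is defined recursively. With $G=F_{\HH{Y}}$, the value
$\HH{Y}(KF)$ is $\Tr$ if $Y^{\wk}\models G^{\str}$, is $\Fa$ if
$Y^{\str}\not\models G^{\wk}$, and is $\Un$ otherwise. Finally,
$\SD(Y)=T_{\HH{Y}}$ and $T_B=T_{h_B}$.

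\begin{theorem}[{\cite[Theorem 6]{dmt98}}]\label{sim}
For every modal theory $T$ and 3-FOL theory $Y$, we have
$\Bel(\SD(Y))=\D(\Bel(Y))$. The map $B\mapsto T_B$ sends fixpoints of $\D$ to
fixpoints of $\SD$, and $\Bel$ sends fixpoints of $\SD$ to fixpoints of $\D$.
\end{theorem}

\begin{proof}
An interpretation satisfies $G^{\str}$ exactly when it gives $G$ the value
$\Tr$, and satisfies $G^{\wk}$ exactly when it does not give $G$ the value $\Fa$.
Indeed, both claims hold for atoms and constants, each is preserved by $\wedge$
and $\vee$, and $\neg$ exchanges them.

It follows that $\Bel(T_B)=M(h_B)=\D(B)$, and that the recursion for $\HH{Y}$ is
the equation $v=N(\Bel(Y),v)$. By \eqref{unique}, $\SD(Y)=T_{\Bel(Y)}$. As in
\cite{dmt98}, these two identities give $\Bel(\SD(Y))=\D(\Bel(Y))$ and
$\SD(T_B)=T_{\D(B)}$, and the claims about fixpoints follow.
\end{proof}

The description of $\lfp$ by iteration of $\D$ can be recovered too. If
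$B\lep B'$, then $h_B\lek h_{B'}$, by induction on the length of modal atoms,
using $h_B=N(B,h_B)$ and the monotonicity of $N$. So $\D(B)=M(h_B)$ is monotone
in $B$. As in Proposition \ref{mono}, its iterates $B_\alpha$, starting from
$B_0=(\All,\emptyset)=\Bel(\{\Un\})$, increase to $\lfp$. If $T$ has only $n$
outermost modal atoms, then $h_{B_k}$ and $h_{B_{k+1}}$ agree on them for some
$k\leq n$, and then $B_{k+1}=B_{k+2}$. By Theorem \ref{sim},
$\lfp=B_{n+1}=\Bel(\SD^{\,n+1}(\{\Un\}))$.

\section{Application to Logic Programming}

Let $\Pi$ be a possibly infinite set of rules
$a\leftarrow b_1,\ldots,b_k,\mathbf{not}\,c_1,\ldots,\mathbf{not}\,c_l$ over
$\Sigma$. The theories $ael_1(\Pi)$ and $ael_2(\Pi)$ encode such a rule,
respectively, as
\begin{gather*}
b_1\wedge\dots\wedge b_k\wedge\neg Kc_1\wedge\dots\wedge\neg Kc_l\supset a,\\
Kb_1\wedge\dots\wedge Kb_k\wedge\neg Kc_1\wedge\dots\wedge\neg Kc_l\supset a.
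\end{gather*}

We recall two operators on 3-valued interpretations
$x\colon\Sigma\to\{\Tr,\Fa,\Un\}$. Przymusinski's operator $\Psi_1$ sends $x$ to
the least $y$, in the truth ordering, such that for every rule
\begin{equation}\label{reduct}
y(a)\geq\min\{y(b_1),\ldots,y(b_k),\neg x(c_1),\ldots,\neg x(c_l)\}.
\end{equation}
Its fixpoints are the \emph{3-valued stable models} of $\Pi$. The
$\lek$-least of them is the well-founded model of $\Pi$ \cite{pr90}.

Fitting's operator $\Psi_2$ \cite{fi85} assigns to $a$ the greatest value under
$x$ of the body of a rule with head $a$, and $\Fa$ if there is no such rule. Its
fixpoints are the \emph{3-valued supported models} of $\Pi$. The $\lek$-least of
them defines the Fitting semantics, called the Fitting--Kunen semantics in
\cite{dmt98}.

For a belief pair $B$, let $\mathit{Proj}(B)$ be the interpretation
$p\mapsto\HH{B}(Kp)$. A third choice of the base gives the last part of the main
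result.

\begin{theorem}\label{lp}
Let $T=ael_1(\Pi)$ (respectively, $T=ael_2(\Pi)$). Then $\mathit{Proj}$ is a
bijection from the fixpoints of $\D$ onto the 3-valued stable (respectively,
supported) models of $\Pi$. Complete fixpoints correspond to 2-valued models, and
$\mathit{Proj}(\lfp)$ is the well-founded (respectively, Fitting) model.
\end{theorem}

\begin{proof}
Let $C=\{Kp:p\in\Sigma\}$, and identify tables with 3-valued interpretations, so
that $h_B=\mathit{Proj}(B)$. By Proposition \ref{key}, it suffices to show that
$\Phi=\Psi_i$ for $T=ael_i(\Pi)$.

Each member of $T$ has the form $\alpha\wedge\beta\supset a$, where $\alpha$ is a
conjunction of atoms and $\beta$ is a conjunction of modal literals; an empty
conjunction has the value $\Tr$. Fix $x$. Let $U$ consist of the definite clauses
$\alpha\supset a$ whose $\beta$ has the value $\Tr$ under $x$, and $U'$ of those
whose $\beta$ does not have the value $\Fa$. Then $M(x)=(\Mod(U),\Mod(U'))$. Let
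$L\subseteq L'$ be the least models of $U$ and $U'$, viewed as sets of atoms. It
follows that $\Phi(x)$ is $\Tr$ on $L$, is $\Un$ on $L'\setminus L$, and is $\Fa$
elsewhere.

For $ael_2$ every $\alpha$ is empty. So $L$ and $L'$ are the sets of heads of the
rules whose bodies are true and not false, respectively, and
$\Phi(x)=\Psi_2(x)$. For $ael_1$, the inequalities \eqref{reduct} say that
$\{p:y(p)=\Tr\}$ is a model of $U$ and $\{p:y(p)\neq\Fa\}$ is a model of $U'$. The
least such $y$ is $\Phi(x)$, so $\Phi(x)=\Psi_1(x)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{be84}
H.~Beki\'c. Definable operations in general algebras, and the theory of automata
and flowcharts. In \emph{Programming Languages and Their Definition}, LNCS 177.
Springer, 1984.

\bibitem{bo94}
P.~A. Bonatti. Autoepistemic logic programming. \emph{Journal of Automated
Reasoning} 13:35--67, 1994.

\bibitem{dmt98}
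M.~Denecker, V.~W. Marek and M.~Truszczy\'nski. Fixpoint 3-valued semantics for
autoepistemic logic. In \emph{Proceedings of AAAI-98}, 840--845, 1998.
arXiv:cs/9901003.

\bibitem{dmt00}
M.~Denecker, V.~W. Marek and M.~Truszczy\'nski. Uniform semantic treatment of
default and autoepistemic logics. In \emph{Proceedings of KR 2000}.
arXiv:cs/0002002.

\bibitem{fi85}
M.~Fitting. A Kripke--Kleene semantics for logic programs. \emph{Journal of Logic
Programming} 2:295--312, 1985.

\bibitem{got92}
G.~Gottlob. Complexity results for nonmonotonic logics. \emph{Journal of Logic and
Computation} 2:397--425, 1992.

\bibitem{kr75}
S.~Kripke. Outline of a theory of truth. \emph{Journal of Philosophy}
72:690--716, 1975.

\bibitem{le90}
H.~J. Levesque. All I know: a study in autoepistemic logic. \emph{Artificial
Intelligence} 42:263--309, 1990.

\bibitem{ly21}
F.~Liu and J.-H. You. Alternating fixpoint operator for hybrid MKNF knowledge
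bases as an approximator of AFT. arXiv:2105.11071, 2021.

\bibitem{mo84}
R.~C. Moore. Possible-world semantics for autoepistemic logic. In
\emph{Proceedings of the Workshop on Non-Monotonic Reasoning}, 1984.

\bibitem{mo85}
R.~C. Moore. Semantical considerations on nonmonotonic logic. \emph{Artificial
Intelligence} 25:75--94, 1985.

\bibitem{nie91}
I.~Niemel\"a. Towards automatic autoepistemic reasoning. In \emph{Logics in AI
(JELIA '90)}, LNCS 478. Springer, 1991.

\bibitem{pr90}
T.~Przymusinski. The well-founded semantics coincides with the three-valued stable
semantics. \emph{Fundamenta Informaticae} 13(4), 1990.

\bibitem{pr91}
T.~Przymusinski. Three-valued nonmonotonic formalisms and semantics of logic
programs. \emph{Artificial Intelligence} 49:309--343, 1991.

\bibitem{sh90}
G.~F. Shvarts. Autoepistemic modal logics. In \emph{Proceedings of TARK 1990}.

\bibitem{nil90}
Autoepistemic expansions with incomplete belief introspection. Chapter in
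\emph{Nonmonotonic and Inductive Logic (NIL 1990)}, LNAI 543. Springer, 1991.
doi:10.1007/BFb0023326.

\end{thebibliography}
}
\end{document}
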